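# Éminence Grise Coalitions: The Exact Range of Their Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study opinion networks with linear averaging dynamics over an arbitrary time-varying graph. Bolouki, Malhamé, Siami and Motee proved that the smallest coalition able to dictate a consensus through its initial opinions has size equal to the rank of the underlying chain, and they bounded that rank from both sides. We show that the rank is almost surely the number of opinions that survive in the voter model with the same weights. From this we determine, for every digraph, exactly which ranks occur among the chains having it as their unbounded interactions graph. This is done in continuous and in discrete time, with no reciprocity or positivity assumption. We also answer their question about the sparsest time-invariant chain whose addition makes a given chain ergodic. For $N$ individuals and rank $r\ge2$, the worst-case number of links is of order $\sqrt{rN}$, and of order $r+\sqrt N$ when the weights are bounded.

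## I. Introduction

This paper concerns networks in which each individual moves toward a time-varying weighted average of the opinions of others. Consensus occurs from every initial condition exactly when the chain of update matrices is ergodic [2]. For chains that need not be ergodic, Bolouki, Malhamé, Siami and Motee [1] introduced *éminence grise coalitions* (EGCs). These are groups that can bring the whole network to any chosen consensus by choosing their own initial opinions. The main theorem of [1] identifies the size of the smallest EGC with the *rank* of the chain.

The rank is defined through the limiting behavior of the state transition matrix. The same is true of its descriptions in [1] by polytopes and by Sonin's decomposition [3], and of its upper bound by the number of ergodicity classes. One would like to read it from the interactions instead. In continuous time, the graph bounds of [1, Theorem 3 and Proposition 1] are
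$$\sigma\le \mathbf{rank}(A)\le N-h'. \tag{1}$$
Here $\sigma$ counts the closed components of the unbounded interactions graph, and $h'$ counts its weakly connected components with at least two nodes. The lower bound is attained by time-invariant chains and under reciprocity conditions, such as cut-balance [4] or membership in Class $\mathcal P^*$ [1], [5], [6]. Parasnis, Franceschetti and Touri [7] characterized Class $\mathcal P^*$, under a mild regularity assumption, by approximate reciprocity, and deduced the size of the smallest EGC for such chains. To our knowledge, the optimal bounds for general chains were not known.

We obtain three results.

1. The rank of any chain is almost surely the number of surviving opinions in an associated voter model (Theorem 1).
2. In continuous time, the ranks compatible with a given graph are exactly the integers from $\sigma$ to $N-\kappa$, where $\kappa$ counts the strongly connected components containing the tail of an arc (Theorem 2). The discrete time answer is also an interval, whose ends are determined by periods and by packings of cycles (Theorem 4).
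3. The closing question of [1] asks how the rank is related to the number of constant links that must be added to make a chain ergodic. We find the worst case up to absolute constants, for all $N$ and all ranks (Theorem 3).

Several of our tools are classical: the duality between voter models and coalescing walks [8], the determinant argument of Karlin and McGregor [9], and Hajnal's division of time into blocks [10]. Coalescence numbers of time-homogeneous chains are studied in [11]. Semigroups generated by the elementary moves of Section IV are studied in [12]. The connection between disjoint cycles and the rank of powers of a matrix with a given pattern appears in [13].

Section II fixes the terminology, and Section III gives the probabilistic interpretation of the rank. Sections IV and V treat the exact bounds and the sparsity question in continuous time. Section VI contains the discrete time analysis, and Section VII concludes.

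## II. Notions and Terminology

Let $\mathcal V=\{1,\dots,N\}$ be the set of individuals, also called nodes. A *continuous time chain* $\{A(t)\}_{t\ge0}$ consists of locally integrable matrices with zero row sums and non-negative off-diagonal entries. It drives the dynamics $\dot x=A(t)x$. A *discrete time chain* consists of row-stochastic matrices and drives $x(t+1)=A(t)x(t)$. In both cases $x(t)=\Phi(t,\tau)x(\tau)$, with $\Phi(t,\tau)$ row-stochastic.

### A. Coalitions and Rank

**Definition 1.** A set $\mathcal S\subset\mathcal V$ is an *EGC* at initial time $t_0$ if, for every $x^*\in\mathbb R$ and all initial opinions outside $\mathcal S$, some choice of initial opinions in $\mathcal S$ gives $x(t)\to x^*\mathbf 1$.

Put
$$\mathbf{null}_\tau(A)=\{v:\ \Phi(t,\tau)v\to0\text{ as }t\to\infty\},\qquad r_\tau=N-\dim\mathbf{null}_\tau(A).$$
By [1, Theorems 1 and 6], the smallest EGC at time $t_0$ has size $r_{t_0}$. The integer $r_\tau$ is constant in continuous time and non-decreasing in discrete time. Its eventual value is $\mathbf{rank}(A)$.

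A chain is *ergodic* if, for every $\tau$, $\Phi(t,\tau)$ converges to a matrix with equal rows. Since $\mathbf 1\notin\mathbf{null}_\tau(A)$, this is equivalent to $\mathbf{rank}(A)=1$.

### B. The Unbounded Interactions Graph

**Definition 2.** The *unbounded interactions graph* $\mathcal H$ of a continuous time chain has an arc $i\to j$, $i\ne j$, when $\int_0^\infty a_{ij}(t)\,dt=\infty$. In discrete time it has an arc $i\to j$ when $\sum_t a_{ij}(t)=\infty$, and loops are allowed.

Arcs thus point from the listener, the *tail*, to the speaker, the *head*. This reverses the orientation used in [1].

A *component* always means a strongly connected component. It is *closed* if no arc leaves it. We write $\sigma(\mathcal H)$ for the number of closed components, which is the size of the smallest s-root in [1]. We write $\kappa(\mathcal H)$ for the number of components that contain the tail of some arc.

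## III. A Probabilistic Interpretation of the Rank

This section covers both time models. We replace averaging by random copying, and call the result the *sample* of the chain.

- In continuous time, take independent Poisson processes with intensities $a_{ij}(t)$, $i\ne j$. At each point of process $(i,j)$, individual $i$ copies the opinion of $j$.
- In discrete time, at each step $t$, every $i$ independently copies an individual $j$ chosen with probability $a_{ij}(t)$.

Let $f_{\tau,t}(i)$ be the individual whose opinion at time $\tau$ is held by $i$ at time $t$. As $\tau$ decreases from $t$, it traces the *line* of $i$ from time $t$. Lines always run backward in time.

We use the standard properties of this construction [8]:

- $f_{\tau,t}=f_{\tau,s}\circ f_{s,t}$ for $\tau\le s\le t$, and maps on disjoint intervals are independent.
- Each line is a Markov chain, with $\mathbb P(f_{\tau,t}(i)=j)=\Phi_{ij}(t,\tau)$.
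- Lines move independently until they meet, and coincide afterward.

By the Borel–Cantelli lemmas, almost surely $i$ copies $j$ infinitely often if and only if $i\to j$ is an arc of $\mathcal H$.

The sets $f_{\tau,t}(\mathcal V)$ decrease with $t$. Their eventual value $I_\tau$ is the set of individuals whose opinions at time $\tau$ survive forever.

**Definition 3.** A *thread* is a function $u$ from times to $\mathcal V$ such that $f_{\tau,t}(u(t))=u(\tau)$ for all $t\ge\tau$. We denote the number of threads by $R$.

**Lemma 1.** The set $I_\tau$ consists of the positions of the threads at time $\tau$, and $|I_\tau|$ increases to $R$.

*Proof.* Taking $t$ large in $f_{\tau,t}=f_{\tau,s}\circ f_{s,t}$ shows that $f_{\tau,s}$ maps $I_s$ onto $I_\tau$. Hence $|I_\tau|$ is non-decreasing, and these maps are bijections for all large $\tau$. For such $\tau$, exactly one thread passes through each point of $I_\tau$. Conversely, every thread satisfies $u(\tau)\in I_\tau$ for all $\tau$. ∎

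**Lemma 2.** Every accumulation point $L$ of $\Phi(t,\tau)$ as $t\to\infty$ has rank $r_\tau$.

*Proof.* The norm $\|\Phi(t,\tau)v\|_\infty$ is non-increasing in $t$. It therefore tends to zero if and only if $Lv=0$. ∎

**Theorem 1.** For every chain, $R=\mathbf{rank}(A)$ almost surely.

*Proof.* Write $r=\mathbf{rank}(A)$.

$(R\ge r)$: Fix $\tau$ with $r_\tau=r$. Let $I$ and $J=\{j_1,\dots,j_r\}$ be sets of $r$ nodes. Run independent copies $Z_1,\dots,Z_r$ of the backward Markov chain from the nodes of $I$ at time $t$. By independence,
$$\det\Phi(t,\tau)[I,J]=\mathbb E\det\big[\mathbb 1\{Z_a(\tau)=j_b\}\big]_{a,b}.$$

Suppose two copies first meet at a time $T\ge\tau$. Given the history down to $T$, the conditional expectation of the determinant is $\det[\Phi_{Z_a(T),j_b}(T,\tau)]$. This vanishes, because two rows are equal. If no copies meet, the determinant has absolute value at most one. Thus
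$$|\det\Phi(t,\tau)[I,J]|\le\mathbb P(f_{\tau,t}\text{ is injective on }I)\le\mathbb P(|f_{\tau,t}(\mathcal V)|\ge r).$$

By Lemma 2, for some $I$ and $J$ the left side has a positive limit along a sequence $t\to\infty$. So $\mathbb P(R\ge r)\ge\mathbb P(|I_\tau|\ge r)>0$. Since $R$ is a tail random variable, Kolmogorov's zero–one law gives $R\ge r$ almost surely.

$(R\le r)$: We may assume $r<N$. Fix any $\tau$. By Lemma 2, the distance from $\Phi(t,\tau)$ to the matrices of rank at most $r$ tends to zero. So for large $t$, any $r+1$ of its rows $p_0,\dots,p_r$ satisfy
$$\Big\|\sum_a c_ap_a\Big\|_\infty\le\frac1{2N}$$
for some coefficients with $\max_a|c_a|=1$. Relabel the rows and change signs so that $c_0=1$. Taking the inner product with $p_0$ gives
$$\sum_{a\ge1}\langle p_0,p_a\rangle\ge\langle p_0,p_0\rangle-\frac1{2N}\ge\frac1{2N}.$$
Hence $\langle p_0,p_a\rangle\ge 1/(2N^2)$ for some $a\ge1$. This inner product is the probability that two independent copies agree at time $\tau$, so it bounds from below the probability that the two corresponding lines meet.

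Choose $\tau=t_0<t_1<\cdots$ so that every interval $[t_k,t_{k+1}]$ has this property, and follow all $N$ lines from $t_n$ back to $\tau$. While more than $r$ lines remain, their number decreases in each interval with conditional probability at least $1/(2N^2)$. Therefore $\mathbb P(|f_{\tau,t_n}(\mathcal V)|>r)\to0$. So $|I_\tau|\le r$ almost surely, and Lemma 1 finishes the proof. ∎

**Corollary 1.** The size of the smallest EGC is almost surely the number of threads. In discrete time this holds for all sufficiently large initial times.

We record one more fact for later use. After a finite time, all copying takes place along arcs of $\mathcal H$. Since the components form an acyclic graph, each thread eventually stays in one component.

## IV. Exact Bounds on the Rank of Chains

Time is continuous in this section and the next.

We first describe how our examples are built. The *move* $[i\to j]$ is the map of $\mathcal V$ that sends $i$ to $j$ and fixes all other nodes. To *run* it at rate $M$ for time $T$ means to set $a_{ij}=M$, and all other off-diagonal entries to zero, on an interval of length $T$. The sampled map of that interval is $[i\to j]$ with probability $1-e^{-MT}$.

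Our chains consist of consecutive *rounds* $n=1,2,\dots$. The steps of a round are listed in the order in which a line meets them, which is reverse chronological order. An event concerning round $n$ holds *with high probability* (w.h.p.) if its failure probabilities are summable over $n$. It then holds almost surely in all but finitely many rounds. In particular, if the sampled map of round $n$ is w.h.p. a fixed map $g$, Theorem 1 gives
$$\mathbf{rank}(A)=\lim_{k\to\infty}|g^k(\mathcal V)|. \tag{2}$$

**Theorem 2.** Let $\mathcal H$ be any loopless digraph on $\mathcal V$. The ranks of the chains with unbounded interactions graph $\mathcal H$, and hence the sizes of their smallest EGCs, are exactly the integers $k$ with
$$\sigma(\mathcal H)\le k\le N-\kappa(\mathcal H).$$
Each value is attained by a chain whose off-diagonal entries are $0$ or $1$.

*Proof.* *(Bounds.)* For large $\tau$, the maps $f_{\tau,t}$ send each closed component into itself. Each closed component therefore meets $I_\tau$, and $R\ge\sigma(\mathcal H)$.

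Let a component $C$ contain the tail of an arc $i\to j$. Then $i$ copies $j$ at arbitrarily large times. Just before such a time no thread is at $i$, because $i$ is not in the image of $[i\to j]$. Distinct threads eventually occupy distinct nodes, so at most $|C|-1$ threads end up in $C$. Summing over components gives $R\le N-\kappa(\mathcal H)$.

*(Attainment.)* Write $k=\sum_Ck_C$ with integers $0\le k_C\le|C|$, where $k_C\ge1$ if $C$ is closed and $k_C\le|C|-1$ if $C$ contains a tail. This is possible for every $k$ in the stated range.

A *configuration* is a set $U$ with $|U\cap C|=k_C$ for all $C$. A move along an arc $i\to j$ is *legal* in $U$ if either $i\notin U$, or $j\notin U$ and $j$ lies in the component of $i$. A legal move maps $U$ bijectively onto a configuration.

We claim that from every configuration there is a sequence of legal moves that uses every arc and whose composition maps $\mathcal V$ onto the final configuration.

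To use an arc $i\to j$, it suffices to vacate $i$. If $i\in U$, take a shortest path within its component from $i$ to a node outside $U$. Apply the moves of this path from last to first. They are legal and they vacate $i$.

After all arcs have been used, let $U'$ be the current configuration, and let $W\supset U'$ be the current image of $\mathcal V$. If $w\in W\setminus U'$, take a shortest path from $w$ to $U'$. One exists because $U'$ meets every closed component. Apply its moves from first to last. They are legal, they fix $U'$ pointwise, and they send $w$ into $U'$. This reduces $|W\setminus U'|$, and repeating it proves the claim.

There are finitely many configurations. Concatenating such sequences therefore gives one that starts and ends at the same configuration $U$. Its composition $g$ satisfies $g(\mathcal V)=g(U)=U$. In round $n$, run each of its moves at rate $1$ for time $n$. The resulting chain has graph $\mathcal H$, and it has rank $|U|=k$ by (2). If $\mathcal H$ has no arcs, take $A=0$. ∎

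Every weakly connected component with at least two nodes contains a tail, so $\kappa\ge h'$. The improvement over (1) can be as large as possible: for a directed path, (1) gives $1\le\mathbf{rank}(A)\le N-1$, whereas Theorem 2 gives $\mathbf{rank}(A)=1$. For a strongly connected graph with $N\ge2$, all of $1,\dots,N-1$ occur.

Comparing the two bounds component by component gives the following.

**Corollary 2.** The graph $\mathcal H$ determines the size of the smallest EGC if and only if every closed component has at most two nodes and every other component has one. It forces consensus if and only if, in addition, there is only one closed component.

**Remark 1.** It is suggested in [1, Remark 4] that $\mathbf{rank}(\alpha A)=\mathbf{rank}(A)$ for all $\alpha>0$. This is false. Let $N=3$. In round $n$, run at rate $1$ the move $[1\to2]$ for time $n$, then $[2\to1]$ for time $\log n$, then $[2\to3]$ for time $n$.

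Node $3$ never copies. For the chain $\alpha A$, a line entering round $n$ in $\{1,2\}$ leaves it at node $3$ with probability between $(1-e^{-\alpha n})^2n^{-\alpha}$ and $n^{-\alpha}$. So $\alpha A$ is ergodic exactly when $\sum n^{-\alpha}=\infty$. Its rank is $1$ for $\alpha\le1$, and it is $2$ for $\alpha>1$ by Theorem 2. Consequently, no criterion that depends only on which sums of interaction weights diverge can determine the rank.

## V. The Sparsest Ergodic Completion

**Definition 4.** Let $s(A)$ be the least number of *arcs*, that is, nonzero off-diagonal entries, of a time-invariant chain $B$ such that $A+B$ is ergodic.

### A. Upper Bounds

Give each node a Poisson clock of rate $1$, independent of everything else. For $U\subset\mathcal V$, a *$U$-mark* is a pair $(u,t)$ such that $u\in U$ and the clock of $u$ rings at time $t$.

Call $U$ a *net* for $A$ if, almost surely, for every $\tau$ there is a $t$ such that all $N$ lines from time $t$ meet a $U$-mark in $(\tau,t)$. Equivalently, for every $\tau$, the probability that a line from time $t$ meets no such mark tends to zero as $t\to\infty$.

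**Lemma 3.** A chain of rank $r$ has a net with at most $r$ nodes.

*Proof.* Each of the $r$ threads spends infinite time at some node. So for some fixed $U$ with $|U|\le r$, the event that every thread spends infinite time in $U$ has positive probability. It is a tail event, so it has probability one. As the clocks are independent of the sample, every thread meets $U$-marks at arbitrarily large times.

Given $\tau$, choose $\tau'$ such that every thread meets a mark in $(\tau,\tau')$. Then choose $t$ with $f_{\tau',t}(\mathcal V)=I_{\tau'}$. By Lemma 1, every line from time $t$ has joined a thread by time $\tau'$. ∎

**Lemma 4.** If $U$ is a net for $A$, then $s(A)<2\sqrt{|U|N}$.

*Proof.* Let $E\subset U\times\mathcal V$. At each $U$-mark $(u,t)$, let $u$ copy a node chosen uniformly from $\{u\}\cup\{v:(u,v)\in E\}$. Adding these events to the sample of $A$ produces a sample of $A+B_E$, where $B_E$ is time-invariant and has at most $|E|$ arcs. We realize these choices for all $E$ at once, using one independent uniform variable per mark.

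Condition on the sample of $A$ and on the clocks. Cut the time axis into consecutive windows such that, in each, all $A$-lines from the right endpoint meet a mark.

In one window, let
$$(u_1,t_1),\dots,(u_q,t_q),\qquad t_1>\dots>t_q,\quad q\le N,$$
be the distinct first marks met by these lines. Let $\ell_a$ be a line whose first mark is $(u_a,t_a)$. For $a<q$, let $S_a$ be the set of positions of $\ell_{a+1},\dots,\ell_q$ at time $t_a$. Lines that meet before reaching a mark have the same first mark, so $|S_a|=q-a$.

Call $E$ *good* for the window if, for each $a<q$, it contains a pair $(u_a,v_a)$ with $v_a\in S_a$. To find a small good set, include each pair of $U\times\mathcal V$ independently with probability $p=(|U|N)^{-1/2}$. Then add one pair for each $a$ whose requirement is not met. The expected size is at most
$$p|U|N+\sum_{k=1}^{q-1}(1-p)^k<p|U|N+\frac1p=2\sqrt{|U|N}.$$
There are finitely many sets $E$, so one of size less than $2\sqrt{|U|N}$ is good for infinitely many windows.

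In each of those windows, independently and with probability at least $N^{-N}$, node $u_a$ copies $v_a$ at time $t_a$ for every $a<q$. Suppose this happens, and consider a line of $A+B_E$ from the right endpoint. It follows its $A$-line to a first mark $(u_a,t_a)$. If $a<q$, it jumps onto some $\ell_c$ with $c>a$ and follows it to $(u_c,t_c)$, and so on. Every line thus reaches $(u_q,t_q)$, and the map of the window is constant. This happens in infinitely many windows, so the sample of $A+B_E$ has one thread.

It follows that some fixed $E$ of the required size gives $R=1$ with positive probability. By Theorem 1, $A+B_E$ is ergodic. ∎

### B. Lower Bounds

Adding links can create threads as well as merge them. The next construction exploits this.

**Lemma 5.** Let $r,L\ge2$, and consider either of two cases: (a) $k=r$, or (b) $k=2$. If $N\ge(r+kL)L$, there is a chain of rank $r$ with
$$s(A)\ge\frac{(k-1)L-1}{2}.$$
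In case (b), its off-diagonal entries are at most $1$.

*Proof.* *(Construction.)* Arrange $(r+kL)L$ nodes in a grid with $L$ columns. Its rows are $P_1,\dots,P_r$ and $Q_{\rho\ell}$, for $1\le\rho\le k$ and $1\le\ell\le L$. Write $(X,\ell)$ for the node in row $X$ and column $\ell$.

To *align at $\ell$* is to run the moves that send each grid node to the node of its row in column $\ell$, and each node outside the grid to $(P_1,\ell)$. Round $n$ is as follows. For $\ell=1,\dots,L$, align at $\ell$ and then perform the tests $(1,\ell),\dots,(k,\ell)$. At the end, align at $1$.

For test $(\rho,\ell)$, let $h=(Q_{\rho\ell},\ell)$, and let $w_1,\dots,w_{L-1}$ be the nodes of $P_\rho$ outside column $\ell$. The test is the sequence
$$[h\to w_1],\ \text{wait }1,\ [w_1\to w_2],\ \text{wait }2,\ \dots,\ \text{wait }L-1,\ [w_{L-1}\to(P_\rho,\ell)].$$
Wait $c$ lasts for time $n$. During it, $a_{vh}=M_n$ for every node $v\ne w_c$ outside column $\ell$, and all other off-diagonal entries vanish.

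In case (a), $M_n=2^n$, and every move is run at rate $n2^n$ for time $2^{-n}$. In case (b), $M_n=1$, and every move is run at rate $1$ for time $n$.

*(Rank.)* W.h.p., a line in row $P_\rho$ stays in that row. A line in row $Q_{\rho\ell}$ stays in its row until test $(\rho,\ell)$, which carries it through $w_1,\dots,w_{L-1}$ to $(P_\rho,\ell)$. So the map of a round is w.h.p. a fixed map that sends $\mathcal V$ onto the nodes $(P_1,1),\dots,(P_r,1)$ and fixes each of them. By (2), the rank is $r$.

*(Sparsity.)* Let $B$ have $m$ arcs, where $2m\le(k-1)L-2$. Call a row $X$ *stable* if the sampled map of round $n$ for $A+B$ fixes $(X,1)$ w.h.p. Two stable rows give two threads, so it suffices to find two.

A row $P_\rho$ containing no tail of $B$ is stable. We may therefore assume that at least $k-1$ of the rows $P_1,\dots,P_k$ contain a tail. For such a $\rho$, call the pair $(\rho,\ell)$ *spoiled* if some arc of $B$ satisfies one of the following:

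1. Its tail is in $Q_{\rho\ell}$.
2. Its tail is $(P_\rho,\ell)$.
3. Its head is in column $\ell$ and, in case (a) only, its tail is in $P_\rho$.

In case (a), each arc spoils at most two pairs. In case (b), fix one such $\rho$; each arc spoils at most two of the $L$ pairs $(\rho,\ell)$. In either case, at least two pairs are unspoiled.

It remains to show that $Q_{\rho\ell}$ is stable when $(\rho,\ell)$ is unspoiled. This row contains no tail of $B$. So w.h.p. its line stays in the row outside test $(\rho,\ell)$, and begins that test at $h$. Let $w_c$ be the first of $w_1,\dots,w_{L-1}$ that is a tail of $B$. It exists because condition 2 fails.

In case (a), w.h.p. no copying due to $B$ occurs during any move, so the line begins wait $c$ at $w_c$. W.h.p. it leaves along an arc of $B$ in the first half of the wait. It lands outside column $\ell$, because condition 3 fails. There it jumps to $h$ at rate $2^n$, so w.h.p. it reaches $h$ before it uses another arc of $B$ and before the wait ends.

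In case (b), no arc of $B$ enters column $\ell$. Before the last move of the test, the line can therefore be in that column only at $h$. During wait $c$, a line anywhere outside column $\ell$ reaches $h$ within one unit of time with probability bounded below independently of $n$. From $w_c$ it does so by first taking an arc of $B$. So w.h.p. the line is at $h$ when the wait ends.

In both cases the line then remains at $h$ until the test is over. Hence $Q_{\rho\ell}$ is stable. ∎

### C. The Worst Case

**Theorem 3.** Let $2\le r\le N$. Let $s^*$ be the maximum of $s(A)$ over all chains of rank $r$ on $N$ individuals, and let $s^*_b$ be the maximum over those with bounded entries. Then
$$\tfrac19\sqrt{rN}\le s^*<2\sqrt{rN},\qquad \max\{r,\tfrac14\sqrt N\}-1\le s_b^*<r-1+2\sqrt N.$$

*Proof.* *(Upper bounds.)* The bound on $s^*$ follows from Lemmas 3 and 4.

Now suppose that $|a_{ii}(t)|\le M$ for all $i$ and $t$. Take a net $U$ with $|U|\le r$, and fix $h\in U$. Form $A'$ by adding to $A$ the arcs $u\to h$ with weight $1$, for $u\in U\setminus\{h\}$. Sample these arcs using the clocks of their tails.

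A line of $A'$ is at $h$ no later, along its course, than the first $U$-mark of the corresponding $A$-line. So for large $t$, every line from time $t$ visits $h$ in $(\tau+1,t)$ with probability at least $1/2$. The sample of $A'$ does not use the clock of $h$. After its first such visit, the line therefore stays at $h$ for a unit of time and meets an $\{h\}$-mark with probability at least $e^{-M}(1-e^{-1})$.

Repeating this over disjoint intervals shows that $\{h\}$ is a net for $A'$. Lemma 4 gives $s(A)\le r-1+s(A')<r-1+2\sqrt N$.

*(Lower bounds.)* Consider the time-invariant chain in which nodes $1,\dots,r$ listen to nobody and all other nodes listen to node $1$. It has rank $r$, and $B$ needs a tail at all but one of the first $r$ nodes. Thus $s^*\ge s_b^*\ge r-1$.

Let $L\ge0$ be the largest integer with $rL(L+1)\le N$. Then $\sqrt{rN}<r(L+\frac32)$. If $L\le3$, then $r-1\ge r/2>\sqrt{rN}/9$. If $L\ge4$, Lemma 5(a) gives
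$$s^*\ge\frac{(r-1)L-1}{2}\ge\frac{r(L-1)}4\ge\frac{r(L+\frac32)}9>\frac{\sqrt{rN}}9.$$

Finally, suppose $r<\sqrt N/4$, and take $L=\lfloor\sqrt N/2\rfloor$. Then $L\ge2$ and $(r+2L)L\le N$. Lemma 5(b) gives $s_b^*\ge(L-1)/2\ge\sqrt N/4-1$. ∎

The natural guess $s(A)=\mathbf{rank}(A)-1$ therefore fails, already for bounded chains of rank two. The next result shows that it holds for time-invariant chains and for Class $\mathcal P^*$, and that it can also fail in the other direction.

**Proposition 1.** (i) If $\mathbf{rank}(A)=\sigma(\mathcal H)$, then $s(A)=\mathbf{rank}(A)-1$. (ii) For every $2\le r\le N-1$, some chain of rank $r$ has $s(A)=1$.

*Proof.* (i) Let $C_1,\dots,C_r$ be the closed components. Each contains exactly one thread at late times. A closed component containing no tail of $B$ remains closed for $A+B$, so $s(A)\ge r-1$.

The net constructed in Lemma 3 consists of one node $u_a$ from each $C_a$. Let $B$ have the arcs $u_a\to u_1$, $a\ge2$, with weight $1$, sampled using the clocks. At late times, a line of $A+B$ is in $C_1$ from its first mark onward. So all threads of $A+B$ eventually lie in $C_1$. There they follow the sample of $A$, and hence there is only one.

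(ii) In round $n$, first move every node outside $\{1,\dots,r\}$ to node $1$. Then do the following $r-1$ times: stay idle for time $n$, and cyclically permute $\{1,\dots,r\}\setminus\{2\}$ by moves that use node $r+1$ as a spare. Run every move at rate $n2^n$ for time $2^{-n}$. By (2), the rank is $r$. If the single arc $1\to2$ is added, then w.h.p. every line reaches node $2$ in some idle period and stays there for the rest of the round. ∎

## VI. Discrete Time Analysis

In discrete time, several individuals can copy simultaneously, and an individual need not retain any of its own opinion. Every node of $\mathcal H$ now has an outgoing arc, possibly a loop.

A closed component $C$ has a *period* $d(C)$, the greatest common divisor of its cycle lengths. It splits into $d(C)$ *cyclic classes*, which its arcs traverse in cyclic order. For all large $n$, the walks of length $n$ from a node reach every node of the class $n$ steps ahead [14].

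**Definition 5.** A *packing* of a component $C$ is a set of node-disjoint cycles in $C$, loops included. Let $\nu(C)$ be the number of nodes covered by a *maximum* packing, that is, one covering as many nodes as possible. An arc $i\to j$ of $\mathcal H$ with $i\in C$ is *obstructing* if every maximum packing covers $i$ and none contains the arc. Here $j$ need not lie in $C$. Put
$$\mu(C)=\begin{cases}\nu(C)-1,&\text{if $C$ has an obstructing arc,}\\ \nu(C),&\text{otherwise.}\end{cases}$$

For closed $C$ we have $d(C)\le\mu(C)$. Indeed, $\nu(C)$ is a positive multiple of $d(C)$. If the two are equal, every cycle is a maximum packing, so no arc is obstructing.

### A. Schedules

**Definition 6.** A *schedule with $k$ tokens* in $C$ is a periodic sequence $(U_s,\varphi_s)_{s\in\mathbb Z}$. Here $U_s\subset C$ has $k$ elements, and $\varphi_s:U_s\to U_{s+1}$ is a bijection such that every $i\to\varphi_s(i)$ is an arc. The schedule is *complete* if, for every arc $i\to j$ of $\mathcal H$ with $i\in C$, there is an $s$ such that $i\notin U_s$ or $\varphi_s(i)=j$.

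We use two classical facts about bipartite multigraphs [15]:

- (König) A regular bipartite multigraph decomposes into perfect matchings.
- (Egerváry) If the edge weights are integers and a perfect matching exists, there are integers $\alpha_i,\beta_j$ such that $\alpha_i+\beta_j$ is at least the weight of each edge $(i,j)$. Equality holds on every edge of every maximum-weight perfect matching.

**Lemma 6.** A complete schedule in $C$ has at most $\mu(C)$ tokens.

*Proof.* Let the schedule have $k$ tokens and period $T$. Form a bipartite multigraph on two copies of $C$. For each $s$ in one period, add an edge $(i,\varphi_s(i))$ for each $i\in U_s$, and an *idle* edge $(i,i)$ for each $i\in C\setminus U_s$.

By periodicity this multigraph is $T$-regular, so it splits into $T$ perfect matchings. The non-idle edges of each matching form a packing. There are $kT$ non-idle edges in total, so $k\le\nu(C)$.

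If $k=\nu(C)$, all these packings are maximum. Then every arc used by the schedule lies in a maximum packing, and every node that is ever empty is missed by one. By completeness, no arc is obstructing. ∎

**Lemma 7.** For every $0\le k\le\mu(C)$, there is a complete schedule with $k$ tokens in $C$. If $C$ is closed and $k\ge d(C)$, it can be chosen so that every $U_s$ meets every cyclic class.

*Proof.* The case $k=0$ is trivial. To *rotate* a packing means to advance each token on it by one step along its cycle. Tokens always advance by one cyclic class per step, so the last assertion need only be checked at one time.

*Case $k=\nu(C)$.* No arc is obstructing. Give weight $1$ to every arc within $C$, and add an idle edge $(i,i)$ of weight $0$ at every node. Maximum packings correspond to maximum-weight perfect matchings.

Let $P,P'$ be maximum packings, and take Egerváry's integers. Then $\alpha_i+\beta_j=1$ on the arcs of $P$ and $P'$. Also, $\alpha_j+\beta_j=0$ whenever $P$ or $P'$ misses $j$.

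At time $s$, let node $i$ send a token along its $P$-arc, if it has one, when $s\le-\alpha_i$. Let it send a token along its $P'$-arc, if it has one, when $s>-\alpha_i$. Tokens arrive at time $s+1$. Thus node $j$ receives a token along its incoming $P$-arc, if any, at the times $s\le\beta_j$, and along its incoming $P'$-arc, if any, at the times $s>\beta_j$.

A node covered by both packings receives and sends exactly one token at every time. A node covered by just one has $\beta_j=-\alpha_j$, so it receives a token exactly when it sends one. The rule therefore defines bijections along arcs. They rotate $P$ for very negative $s$ and rotate $P'$ for large $s$.

Pass in this way through all maximum packings, rotating each at least once, and return to the first. The resulting schedule is complete because no arc is obstructing. If $C$ is closed, a maximum packing meets every cyclic class.

*Case $1\le k<\nu(C)$.* Fix a maximum packing $P$, and put tokens on all of its nodes but one. Call the empty node the *hole*.

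Suppose the hole is on a cycle $Z'$ of $P$. Suppose also that a path of length $p$ leads from a node $a$ on another cycle $Z$ of $P$ to a node $b\in Z'$, with no interior node covered by $P$. Choose $s\ge0$ such that rotation would put the hole at $b$ at time $s+p$. Let the token at $a$ at time $s$ follow the path while all the others rotate. It fills the hole, and the new hole is on $Z$.

Since $C$ is strongly connected, such transfers and rotations can bring the hole to every node of $P$ and back to its starting point. This gives a schedule with $\nu(C)-1$ tokens in which every node of $C$ is empty at some time, so it is complete. Repeat its period until each token returns to its own starting node. We may then delete tokens until $k$ remain, and completeness is preserved.

If $C$ is closed and $d(C)\le k<\nu(C)$, then $\nu(C)\ge2d(C)$. Before the deletion, every cyclic class holds at least $\nu(C)/d(C)-1\ge1$ tokens. We keep at least one from each class. ∎

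### B. Exact Bounds

**Theorem 4.** Let $\mathcal H$ be any digraph on $\mathcal V$, loops allowed, in which every node has an outgoing arc. The ranks of the discrete time chains with unbounded interactions graph $\mathcal H$ are exactly the integers $k$ with
$$\sum_{C\text{ closed}}d(C)\ \le\ k\ \le\ \sum_C\mu(C).$$
Each value is attained by a periodic chain.

*Proof.* *(Bounds.)* Let $C$ be closed and let $\tau$ be large. The nested sets $f_{\tau,t}(C)\subset C$ meet every cyclic class, and hence so does $I_\tau$. This gives the lower bound.

For any component $C$, let $U(t)$ be the positions of the threads that end up in $C$. For large $t$, the map $f_{t,t+1}$ sends $U(t+1)$ bijectively onto $U(t)$ along arcs. Choose large times $t<t'$ with $U(t)=U(t')$, between which every arc of $\mathcal H$ is sampled. Read this stretch backward and repeat it periodically. The result is a complete schedule, so Lemma 6 gives $|U(t)|\le\mu(C)$. The upper bound follows from Theorem 1.

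*(Attainment.)* Write $k=\sum_Ck_C$, with $0\le k_C\le\mu(C)$ for all $C$ and $k_C\ge d(C)$ for closed $C$. Let $(U_s,\varphi_s)$ be the union of the schedules given by Lemma 7.

Define row $i$ of $A(t)$ as follows, with $s=-t-1$. If $i\in U_s$, put all its weight on $\varphi_s(i)$. Otherwise, spread its weight uniformly over the out-neighbors of $i$ in $\mathcal H$. This chain is periodic, and its graph is $\mathcal H$ by completeness. The tokens give $k$ threads, which occupy $U_{-t}$ at time $t$.

Every node can reach a closed component, and there each cyclic class always holds a token. So there is an $n_0$ such that, for every $i$ and $s$, some walk of length $n_0$ leads from $i$ into $U_{s+n_0}$. Until a line meets a token, it takes any prescribed arc with probability at least $1/N$. It therefore joins a token within any $n_0$ steps with probability at least $N^{-n_0}$. Hence $I_\tau=U_{-\tau}$ almost surely, and the rank is $k$. ∎

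For example, the cycle $1\to2\to3\to1$ forces rank $3$. Adding the arc $2\to1$ gives $d=1$ and $\nu=3$, and the new arc is obstructing. The possible ranks are then exactly $1$ and $2$.

**Remark 2.** Fix $\gamma\in(0,1)$, and consider only chains with $a_{ii}(t)\ge\gamma$ for all $i$ and $t$. Their possible ranks are those of Theorem 2, applied to $\mathcal H$ with its loops removed. Indeed, the sampled map at time $t$ equals $[i\to j]$ with probability at least $\gamma^{N-1}a_{ij}(t)$. For each arc this occurs infinitely often, so the proof of the bounds applies unchanged. For attainment, run $[i\to j]$ in round $n$ by using $a_{ij}=1-\gamma$ and $a_{ii}=\gamma$ for $n$ steps, with all other rows those of the identity.

## VII. Conclusion

The size of the smallest éminence grise coalition is almost surely the number of opinions that survive when averaging is replaced by copying. This identity turns questions about arbitrary chains into questions about tokens on a graph. It yields the complete list of sizes compatible with each unbounded interactions graph, in both time models, so no bounds in terms of that graph alone can improve Theorems 2 and 4.

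The same identity gives the order of the number of constant links needed to restore ergodicity. That number equals the rank minus one for time-invariant chains and for Class $\mathcal P^*$, but it can grow like $\sqrt N$ even at rank two. The upper and lower constants in Theorem 3 do not match, and finding the best ones remains open.
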